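\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}

\def\reals{\mathbb{R}}
\def\eps{\varepsilon}
\def\eb{\mathbf{e}}
\def\g{\mathbf{g}}
\def\p{\mathbf{p}}
\def\q{\mathbf{q}}
\def\r{\mathbf{r}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\0{\mathbf{0}}
\def\O{\mathcal{O}}
\def\o{\mathfrak{o}}
\def\E{\mathcal{E}}
\def\rhob{\boldsymbol{\rho}}
\def\nub{\boldsymbol{\nu}}
\def\cost{\mathtt{Cost}}
\def\fee{\mathtt{Fee}}
\def\relint{\mathrm{relint}}
\def\dist{\mathrm{dist}}
\def\rad{\mathrm{rad}}
\def\clip{\mathrm{clip}}

\title{A Sharp Characterization of Market Makers\\ Without Path Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

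\begin{document}
\maketitle

\begin{abstract}
A theorem of Abernethy, Chen, and Vaughan says that a market maker obeying a few natural conditions must use a convex cost function, and that its prices fill out the convex hull of the security payoffs. The theorem assumes path independence and the absence of a spread on small trades, so it does not cover markets that charge fees.

We remove path independence, allowing quotes to depend on the entire trading history. Given instantaneous prices, we prove that information incorporation and no arbitrage, stated for sequences of trades, hold if and only if every run of the market is explained by a convex cost function. If prices depend only on the outstanding shares, the market is a single convex cost function plus a nonnegative fee, and we identify exactly which sets of prices can be reached. We then allow a spread. In a market of depth $\beta$ with spread $\eps$, prices stay within $O(\eps+(\eps^2L/\beta)^{1/3})$ of those of a convex cost function as long as the outstanding position has norm at most $L$. This rate is optimal for every payoff hull of dimension two or more. In dimension one the optimal rate is $\eps$.
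\end{abstract}

\section{Introduction}

A \emph{securities market} trades contracts whose payoffs depend on an uncertain outcome. When its purpose is forecasting, it is often run by an \emph{automated market maker}, which quotes a cost for any bundle that a trader requests. The usual design, exemplified by Hanson's logarithmic market scoring rule~\cite{H03,CP07}, records the vector $\q$ of shares sold and charges $C(\q+\r)-C(\q)$ for a bundle $\r$, where $C$ is convex. The gradient $\nabla C(\q)$ serves as the market's forecast of the payoffs.

Abernethy, Chen, and Vaughan~\cite{ACV11} showed that this design is forced by five conditions: path independence, existence of instantaneous prices, information incorporation, no arbitrage, and expressiveness. Their main theorem states that $C$ must be convex and that the reachable prices form the convex hull of the payoffs. The journal version~\cite{ACV13} adds a converse and states the second conclusion up to closure, as it must be stated for Hanson's rule.

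Path independence is what supplies the function $C$ in that argument. It is also easy to violate, since any charge for a round trip does so. A designer may therefore wonder whether convex potentials are really necessary, or whether a small fee opens up entirely different ways of setting prices.

In this paper, we answer this question for market makers with arbitrary memory. We first show that the convex potential survives without path independence (Theorems~\ref{thm:main} and~\ref{thm:fee}). The characterization is an equivalence, and we give examples in which it fails when a hypothesis is weakened. Next, we remove the closure from the description of the reachable prices. The possible price sets are exactly the countable unions of compact sets that lie between the closed hull and its relative interior (Theorem~\ref{thm:range}).

We then give up instantaneous prices as well, by allowing a spread of $\eps$ per share. One might expect prices to remain within $O(\eps)$ of those of a convex cost function. This is true when the payoff hull is an interval, and false for every hull of higher dimension. There, the worst-case discrepancy over positions of norm at most $L$ in a market of depth $\beta$ is
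\[
\Theta\Big(\min\big\{1,\ \eps+(\eps^2L/\beta)^{1/3}\big\}\Big)
\]
(Theorems~\ref{thm:upper} and~\ref{thm:lower}). Thus a small fee does permit different prices, but they can differ by a constant only once positions reach order $\beta/\eps^2$.

\paragraph{Preliminaries and Related Work:}

There are $K$ securities with a bounded payoff function $\rhob:\O\to\reals^K$. We write $\Pi$ for the closed convex hull of $\rhob(\O)$, and assume that it is not a single point. All norms are Euclidean. A differentiable convex function $C$ has \emph{depth} at least $\beta$ if $\nabla C$ is $1/\beta$-Lipschitz. Its \emph{worst-case loss} is $\sup_{\q,\o}\,\rhob(\o)\cdot\q-C(\q)+C(\0)$. We call $C$ \emph{standard} if it has positive depth and bounded loss, and the range of $\nabla C$ is exactly $\Pi$.

Later characterizations of scoring rule markets~\cite{FW18} and constant-function market makers~\cite{FPW24} retain path independence. So does Cotton~\cite{C26}, who drops information incorporation instead. A separate line of work designs path dependent markets in order to earn a profit or adapt liquidity~\cite{OS12,LV13,AFLV14}. Li and Vaughan~\cite{LV13} characterize a class of buy-only markets, and we take the history-based model and the sequential form of no arbitrage from Abernethy et al.~\cite{AFLV14}. Nueve and Waggoner~\cite{NW25} study markets that are defined to charge the gradient of a convex function plus a fee. Our results show that such a form is necessary. We know of no earlier result that derives a convex potential for general history-dependent quotes, or that gives the optimal error under a spread.

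Several of our tools are classical. Defining a potential by cheapest paths goes back to Rockafellar's theorem on cyclic monotonicity~\cite{R70} and to Afriat~\cite{A67}. Archer and Kleinberg~\cite{AK14} derive cyclic monotonicity from monotonicity and a condition on loops, for a fixed allocation rule. In our setting the prices may react to the loops that are used to probe them. Our interpolation step adapts that of Taylor, Hendrickx, and Glineur~\cite{THG17}. The contrast between one and two dimensions has precedents. P\'ales~\cite{P03} showed that approximately convex functions of one variable are Lipschitz perturbations of convex ones. Br\"uckerhoff and Juillet~\cite{BJ22} showed that martingale transport is unstable in the plane, and the telescoping step in our lower bound is modeled on their example. Finally, Moffat, Moursi, and Wang~\cite{MMW16} asked which sets are domains or ranges of subdifferentials and constructed special cases. Proposition~\ref{prop:range} gives the full answer.

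\section{A Framework for Markets That Remember Their History}

A \emph{history} $h$ is a finite sequence of purchased bundles, and $\q(h)$ is their sum. We write $hw$ for $h$ followed by a sequence $w$. After each history the market maker posts a price vector $\p(h)$ and offers every bundle $\r\in\reals^K$ at a cost $\cost(\r|h)$. The total cost of making the trades in $w$ one after another is $\cost(w|h)$. We place no restriction on how these quantities depend on $h$.

\subsection{Restating the Conditions for Sequences of Trades}

Under path independence, a sequence of trades is interchangeable with its sum, so it is enough to impose conditions on single trades. Without it, we must say what the conditions of~\cite{ACV11} mean for sequences.

The first condition says that small trades are executed at nearly the posted price. The meaning of ``small'' may depend on the size of the position, but not otherwise on the past.

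\begin{condition}[Instantaneous Prices]\label{c:price}
For each $L$ there is a function $\omega_L$ with values in $[0,\infty]$ and $\lim_{s\to0}\omega_L(s)=\omega_L(0)=0$ such that
$|\cost(\r|h)-\p(h)\cdot\r|\le\omega_L(\|\r\|)\,\|\r\|$ whenever $\|\q(h)\|\le L$.
\end{condition}

The second says that net demand for a bundle does not lower its price. It compares two moments of the same run, and says nothing about two different runs.

\begin{condition}[Information Incorporation]\label{c:info}
For all $h$ and $w$, $\ (\p(hw)-\p(h))\cdot\q(w)\ge0$.
\end{condition}

For comparison, the single-trade condition of~\cite{ACV11} reads
\begin{equation}\label{eq:single}
\cost(\r|h\r)\ge\cost(\r|h)\qquad\text{for all }h\text{ and }\r.
\end{equation}
The last two conditions rule out a guaranteed profit and let the prices approach any expected payoff.

\begin{condition}[No Arbitrage]\label{c:arb}
For all $h$ and $w$, $\ \cost(w|h)\ge\inf_{\o\in\O}\rhob(\o)\cdot\q(w)$.
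\end{condition}

\begin{condition}[Expressiveness]\label{c:expr}
The closure of the set of posted prices contains $\Pi$.
\end{condition}

Every market satisfying the five conditions of~\cite{ACV11} satisfies these four.

\subsection{Recovering the Convex Potential}

Our first theorem says that an observer who watches the posted prices can never rule out a standard cost function.\footnote{Proofs are collected in the appendix.}

\begin{theorem}\label{thm:main}
Assume Condition~\ref{c:price}. Then Conditions~\ref{c:info} and~\ref{c:arb} hold if and only if for every history $h$ there is a standard cost function $C$ such that, for every way of writing $h=h'w$,
\[
\p(h')=\nabla C(\q(h'))\qquad\text{and}\qquad\cost(w|h')\ge C(\q(h))-C(\q(h')).
\]
If $\omega_L(s)=s/(2\beta)$ for all $L$, then $C$ can be chosen with depth at least $\beta$.
\end{theorem}

The proof considers the cheapest way for a trader who arrives after $h$ to move the market to each position. Information incorporation lets her return to any earlier position at no more than the price once posted there. No arbitrage then forces the market maker to post that same price again.

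In general $C$ must depend on $h$. For instance, the market maker could let the first trade choose between two standard cost functions that have the same initial price. This freedom disappears if prices are \emph{memoryless}, meaning that $\p(h)$ depends only on $\q(h)$. The costs may still depend on the whole history.

\begin{theorem}\label{thm:fee}
A market with memoryless prices satisfies Conditions~\ref{c:price}--\ref{c:expr} if and only if $\p(h)=\nabla C(\q(h))$ and
\begin{equation}\label{eq:fee}
\cost(\r|h)=C(\q(h)+\r)-C(\q(h))+\fee(\r|h),
\end{equation}
where $C$ is convex and differentiable, the closure of the range of $\nabla C$ is $\Pi$, and $\fee(\r|h)$ is nonnegative, zero at $\r=\0$, and $o(\|\r\|)$ uniformly for bounded $\q(h)$. The function $C$ is unique up to a constant, and the market is path independent if and only if the fee is identically zero.
\end{theorem}

If the costs are memoryless too, we can use the original single-trade condition, and no uniformity is needed. The next statement contains the theorem of~\cite{ACV11,ACV13} as the case of zero fees.

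\begin{proposition}\label{prop:markov}
Suppose that $\cost(\r|h)$ and $\p(h)$ depend on $h$ only through $\q(h)$, and that $\cost(t\r|h)/t\to\p(h)\cdot\r$ as $t\downarrow0$. If \eqref{eq:single} and Conditions~\ref{c:arb} and~\ref{c:expr} hold, then \eqref{eq:fee} holds with a nonnegative fee and a convex differentiable $C$ such that $\p(h)=\nabla C(\q(h))$ and the closure of the range of $\nabla C$ is $\Pi$.
\end{proposition}

For general markets, we can say exactly what must be added to the single-trade condition. Call $w$ a \emph{round trip} if $\q(w)=\0$.

\begin{corollary}\label{cor:round}
Assume \eqref{eq:single} and Conditions~\ref{c:price} and~\ref{c:arb}. Then every history has a cost function as in Theorem~\ref{thm:main} if and only if round trips never change the posted price.
\end{corollary}

In particular, markets whose prices respond to trading volume alone lie outside our characterization, and must lie outside any characterization by a fixed potential.

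\subsection{Determining the Reachable Prices}

Theorem~\ref{thm:fee} determines the reachable prices up to closure. Hanson's rule reaches no boundary point of $\Pi$, while a quadratic conjugate function reaches all of them. We now describe everything that can happen in between. Recall that a set is \emph{$\sigma$-compact} if it is a countable union of compact sets. Let $\rad(\Pi)$ be the radius of the smallest ball containing $\Pi$.

\begin{theorem}\label{thm:range}
A set $S$ is the set of posted prices of some market with memoryless prices satisfying Conditions~\ref{c:price}--\ref{c:expr} if and only if $S$ is $\sigma$-compact and $\relint(\Pi)\subseteq S\subseteq\Pi$. For any such $S$ and any $\beta,\eta>0$, the market can be taken to be path independent, with depth at least $\beta$ and worst-case loss at most $\beta\,\rad(\Pi)^2/2+\eta$. No cost function of depth at least $\beta$ has worst-case loss below $\beta\,\rad(\Pi)^2/2$.
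\end{theorem}

For example, there is a market whose reachable boundary prices are exactly those with rational coordinates, and it gives up arbitrarily little in depth or loss. The construction does not use boundedness of $\Pi$, so it also solves the problem raised in~\cite{MMW16}. A set is \emph{nearly convex} if it lies between a convex set and the closure of that set.

\begin{proposition}\label{prop:range}
For a nonempty set $S\subseteq\reals^K$, the following are equivalent: (i) $S$ is the range of the gradient of a differentiable convex function on $\reals^K$; (ii) $S$ is the domain or range of the subdifferential of a closed proper convex function; (iii) $S$ is the domain or range of a maximal monotone operator; (iv) $S$ is nearly convex and $\sigma$-compact.
\end{proposition}

\subsection{Three Examples}

Each example below weakens one of Conditions~\ref{c:price}--\ref{c:arb}, keeps the remaining conditions, and admits no convex potential.

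First, Condition~\ref{c:info} cannot be replaced by~\eqref{eq:single}. Let $\Pi=[0,1]$, and let $\clip$ be the projection onto this interval. Start at price $1/2$, and set
\[
p(hr)=\clip(p(h)+r),\qquad \cost(r|h)=\int_0^r\clip(p(h)+u)\,du .
\]
Conditions~\ref{c:price} and~\ref{c:expr} are clear, and~\eqref{eq:single} follows from $\cost(r|h)\le p(hr)\,r\le\cost(r|hr)$. For any $x\in[0,1]$ we have $\cost(r|h)-xr\ge\frac12(p(hr)-x)^2-\frac12(p(h)-x)^2$. Summing along $w$, with $x$ equal to the price at the start of $w$, gives Condition~\ref{c:arb}. However, buying one share and selling it moves the price from $1/2$ to $0$.

For the other two examples, let $\dim\Pi\ge2$. Section~\ref{sec:lower} provides a monotone, $\Lambda$-Lipschitz price map $\p(\q)$ with range $\Pi$ that no convex function matches on a certain finite set of positions. Charging $\p(\q(h))\cdot\r$ satisfies every condition, except that arbitrage is excluded only for single trades. So Condition~\ref{c:arb} is needed for sequences.

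Finally, charge $\p(\q(h))\cdot\r+\Lambda2^{|h|}\|\r\|^2$, where $|h|$ is the length of $h$. For $w=(\r_1,\dots,\r_n)$, the Cauchy--Schwarz inequality gives
\[
\cost(w|h)-\p(\q(h))\cdot\q(w)\ \ge\ \Lambda\sum_i2^{i-1}\|\r_i\|^2-\frac\Lambda2\Big(\sum_i\|\r_i\|\Big)^2\ \ge\ 0,
\]
so there is no arbitrage. Instantaneous prices exist after every history, and only the uniformity in Condition~\ref{c:price} fails.

\section{Relaxing Instantaneous Prices}

The fees allowed so far are negligible on small trades. A proportional fee is not, and it creates a spread. We now ask how much of Theorem~\ref{thm:main} remains. Throughout this section $\eps$, $\beta$, and $L$ are positive.

\begin{definition}
An \emph{$(\eps,\beta)$-market} posts prices in $\Pi$, satisfies Conditions~\ref{c:info} and~\ref{c:arb}, and obeys
\[
|\cost(\r|h)-\p(h)\cdot\r|\le\eps\|\r\|+\frac{\|\r\|^2}{2\beta}\qquad\text{for all }h\text{ and }\r.
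\]
A history $h$ has \emph{horizon} $L$ if $\|\q(h')\|\le L$ for every prefix $h'$. The \emph{error} of a cost function $C$ on $h$ is the maximum of $\|\p(h')-\nabla C(\q(h'))\|$ over these prefixes.
\end{definition}

Let $\E(\eps,\beta,L)$ be the supremum, over all $(\eps,\beta)$-markets and all histories of horizon $L$, of the infimum of the errors of standard cost functions. Let $D$ be the diameter of $\Pi$, let $\tau$ be its inradius within its affine hull, and put
\[
\kappa=D/\tau,\qquad a=(\eps^2L/\beta)^{1/3}.
\]

\subsection{Bounding the Price Error}

\begin{theorem}\label{thm:upper}
Consider any $(\eps,\beta)$-market and any history of horizon $L$.
\begin{enumerate}
\item[(a)] Some standard cost function of depth at least $\beta/2$ has error at most $6\eps+3\kappa^{1/3}a$.
\item[(b)] Some convex cost function of depth at least $\beta/2$, with bounded loss and with all prices within distance $a$ of $\Pi$, has error at most $6\eps+5a$.
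\item[(c)] If $\dim\Pi=1$, some standard cost function has error at most $2\eps$.
\end{enumerate}
If prices are memoryless, then in each of (a) and (b) one cost function serves all histories of horizon $L$.
\end{theorem}

The bounds do not depend on the number of trades. Part (b) enlarges the feasible price region, as in~\cite{ACV11}, and its bound is also independent of $K$ and of the payoffs. The exponent comes from a trade-off. With a spread, the cheapest-path potential is only approximately convex. Adding curvature $\delta$ to it shifts prices by $\delta L$, and removing the remaining nonconvexity shifts them by about $\eps/\sqrt{\beta\delta}$. These two quantities balance at $a$.

When $\Pi$ has nonempty interior, the other conditions may be approximate as well. If Condition~\ref{c:arb} fails by up to $\eps$ per unit of trading volume, adding $\eps\|\r\|$ to every cost restores it. Condition~\ref{c:info} is used only in the return estimate~\eqref{eq:return}, where a violation of up to $\eps\|\q(w)\|$ adds $\eps\|\r\|$. So (a) and (b) still hold, with $3\eps$ in place of $\eps$.

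\subsection{A Matching Lower Bound}\label{sec:lower}

The dependence on $L$ cannot be avoided, even by a simple market. The main construction has memoryless prices with range exactly $\Pi$, has bounded loss, satisfies~\eqref{eq:single}, and charges
\begin{equation}\label{eq:flat}
\cost(\r|h)=\p(\q(h))\cdot\r+\eps\|\r\|+\frac{\|\r\|^2}{2\beta}.
\end{equation}
It is very deep in the first security. The price of the second security oscillates as the first is bought, and the fee is large enough to prevent arbitrage. A convex function that follows these oscillations must raise the price of the first security a little during each of them, and these increases add up.

\begin{theorem}\label{thm:lower}
For every $\Pi$ we have $\E\ge\min\{\eps/2,\tau\}$, and if $\dim\Pi\ge2$, then
\[
\E\ge10^{-6}\min\{\tau,\ \eps+a\}.
\]
Both bounds hold even if the cost function may be any differentiable convex function. For the triangle $\Pi=\{|x_1|\le\theta x_2,\ x_2\le1\}$ with $0<\theta\le1$, we have $\kappa\ge1/\theta$, and $\E\ge10^{-6}\kappa^{1/3}a$ whenever $2\eps/\theta\le\theta^{-1/3}a\le1/3$.
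\end{theorem}

Since $\E\le D$ always, the two theorems determine $\E$ for all $\eps$, $\beta$, and $L$, up to constants that depend only on $\Pi$:
\[
\E=\Theta\big(\min\{1,\eps\}\big)\ \text{ if }\dim\Pi=1,\qquad
\E=\Theta\big(\min\{1,\eps+(\eps^2L/\beta)^{1/3}\}\big)\ \text{ if }\dim\Pi\ge2.
\]
The triangles show that the factor $\kappa^{1/3}$ in part (a) is also of the right order in the worst case. We have not tried to optimize the numerical constants.

\appendix
\section{Appendix}

We use two textbook facts about conjugates; see \cite[Theorems 23.4, 23.5, and 25.5]{R70} and \cite[Proposition 12.60]{RW98}.
\begin{enumerate}
\item[(F1)] A differentiable convex function $C$ on $\reals^K$ has a continuous gradient. The range of this gradient lies between the domain of the conjugate $C^*$ and the relative interior of that domain.
\item[(F2)] Let $R$ be closed, proper, and $b$-strongly convex. Then $C(\q)=\max_\x\x\cdot\q-R(\x)$ is convex with depth at least $b$, and $\nabla C(\q)$ is the unique maximizer. The range of $\nabla C$ is the set of points at which $R$ has a subgradient. Directly from the definition, the worst-case loss is at most $\sup_\Pi R-\inf R$.
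\end{enumerate}

\subsection{Two Lemmas}

Call $h'$ a \emph{reference} for $h$ if $h'$ is a prefix of $h$, or if prices are memoryless and $h'$ is any history. In both cases $h'$ is also a reference for every extension of $h$, and Condition~\ref{c:info} gives
$(\p(h)-\p(h'))\cdot(\q(h)-\q(h'))\ge0$.
In the memoryless case, this follows by appending the trade $\q(h)-\q(h')$ to $h'$.

\begin{lemma}\label{lem:pot}
Let $\eps\ge0$, and let $\omega_L$ be as in Condition~\ref{c:price}. Assume Conditions~\ref{c:info} and~\ref{c:arb}, and assume that
$\cost(\r|h)\le\p(h)\cdot\r+(\eps+\omega_L(\|\r\|))\|\r\|$ whenever $\|\q(h)\|\le L$. Fix $h$ and define
\[
f_h(\y)=\inf\{\cost(w|h):\q(hw)=\y\}.
\]
Then $f_h$ is finite and $f_h(\q(h))=0$. Let $h_i$ and $h_j$ be references for $h$, with positions $\q_i,\q_j$ of norm at most $L$ and prices $\p_i,\p_j$.
\begin{enumerate}
\item[(i)] If $\q(hw)=\q_i$, then $\|\p(hw)-\p_i\|\le2\eps$.
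\item[(ii)] For all $\r$, $\ -\eps\|\r\|\le f_h(\q_i+\r)-f_h(\q_i)-\p_i\cdot\r\le(3\eps+\omega_L(\|\r\|))\|\r\|$.
\item[(iii)] If $h=h_iw$, then $\cost(w|h_i)\ge f_h(\q(h))-f_h(\q_i)$.
\item[(iv)] If $\omega_L(s)=s/(2\beta)$, then
\[
f_h(\q_i)-f_h(\q_j)-\p_j\cdot(\q_i-\q_j)\ge\tfrac\beta2\big(\|\p_i-\p_j\|-4\eps\big)_+^2-\eps\|\q_i-\q_j\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A single trade reaches any $\y$, and Condition~\ref{c:arb} bounds $f_h(\y)$ from below. Round trips have nonnegative cost and the empty sequence is free, so $f_h(\q(h))=0$.

Let $h'$ be any extension of $h$, and put $\r=\q_i-\q(h')$. Starting from $h'$, buy $\r$ in $n$ equal parts. Before each part the position is $\q_i-t\r$ for some $t\in(0,1]$. Since $h_i$ is a reference, the current price $\p$ satisfies $\p\cdot\r\le\p_i\cdot\r$. All of these positions lie in a ball of some radius $L'$ independent of $n$, so the total cost is at most $\p_i\cdot\r+(\eps+\omega_{L'}(\|\r\|/n))\|\r\|$. Letting $n\to\infty$ gives the return estimate
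\begin{equation}\label{eq:return}
\inf\{\cost(w|h'):\q(h'w)=\q_i\}\le\p_i\cdot\r+\eps\|\r\|.
\end{equation}

For (i), buy any bundle $\z$ after $hw$, and then return to $\q_i$ using~\eqref{eq:return}. This is a round trip, so
$0\le(\p(hw)-\p_i)\cdot\z+(2\eps+\omega_L(\|\z\|))\|\z\|$.
Let $\z\to\0$ in the direction of $\p_i-\p(hw)$.

For the lower bound in (ii), follow any sequence that reaches $\q_i+\r$ by a return to $\q_i$. This shows that $f_h(\q_i)\le f_h(\q_i+\r)-\p_i\cdot\r+\eps\|\r\|$. For the upper bound, follow any sequence that reaches $\q_i$ by the single trade $\r$, and use (i).

For (iii), $w$ followed by any sequence that returns to $\q_i$ is a round trip from $h_i$. Hence $\cost(w|h_i)+f_h(\q_i)\ge0$.

For (iv), apply (ii) at the point $\q_i+\z$, taking the lower bound from $\q_j$ and the upper bound from $\q_i$. By the triangle inequality, the left side of (iv) is at least
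\[
(\p_j-\p_i)\cdot\z-4\eps\|\z\|-\frac{\|\z\|^2}{2\beta}-\eps\|\q_i-\q_j\|.
\]
Now maximize over $\z$.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $P\supseteq\Pi$ be compact and convex, and let $b>0$ and $\eta\ge0$. Let $(\q_i,\g_i,F_i)$ be a nonempty bounded family with $\g_i\in P$ and
\[
F_i-F_j-\g_j\cdot(\q_i-\q_j)\ge\tfrac b2\big(\|\g_i-\g_j\|^2-\eta^2\big)\qquad\text{for all }i,j.
\]
Then there is a convex $C$ with depth at least $b$, bounded loss, and gradient range $P$, such that $\|\nabla C(\q_j)-\g_j\|\le\eta$ for all $j$. If $\eta=0$, then also $C(\q_j)=F_j$.
\end{lemma}

\begin{proof}
Put $R(\x)=\sup_i\big[\x\cdot\q_i-F_i+\frac b2\|\x-\g_i\|^2\big]$ and $C(\q)=\max_{\x\in P}\x\cdot\q-R(\x)$. The function $R$ is $b$-strongly convex and finite on all of $\reals^K$. Its restriction to $P$ is therefore bounded and has a subgradient at every point of $P$, and (F2) gives the depth, loss, and range. The term $i=j$ shows that
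$\x\cdot\q_j-R(\x)\le F_j-\frac b2\|\x-\g_j\|^2$ for all $\x$. The hypothesis shows that
$\g_j\cdot\q_j-R(\g_j)\ge F_j-\frac b2\eta^2$.
So the maximizer is within $\eta$ of $\g_j$, and the maximum is $F_j$ when $\eta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume Conditions~\ref{c:price}--\ref{c:arb}. Applying Condition~\ref{c:arb} to the trade $t\r$ and letting $t\downarrow0$ gives $\p(h)\cdot\r\ge\min_{\x\in\Pi}\x\cdot\r$ for all $\r$. Thus every posted price lies in $\Pi$.

Fix $h$, let $h_0,\dots,h_T$ be its prefixes, and apply Lemma~\ref{lem:pot} with $\eps=0$. By (ii), $f_h$ is differentiable at each $\q_j$ with gradient $\p_j$, and $\q_j$ is a global minimizer of $f_h(\y)-\p_j\cdot\y$. Therefore
\[
B_{ij}=f_h(\q_i)-f_h(\q_j)-\p_j\cdot(\q_i-\q_j)\ge0.
\]
If $B_{ij}=0$, then $\q_i$ is also a minimizer, and so $\p_i=\p_j$. There are finitely many pairs, so some $b>0$ satisfies $B_{ij}\ge\frac b2\|\p_i-\p_j\|^2$ for all of them. If $\omega_L(s)=s/(2\beta)$, then (iv) allows $b=\beta$. Lemma~\ref{lem:interp}, with $P=\Pi$ and $\eta=0$, gives a standard $C$ with $\nabla C(\q_j)=\p_j$ and $C(\q_j)=f_h(\q_j)$. The inequality for payments is (iii).

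Conversely, given $h$ and $w$, let $C$ be the cost function for the history $hw$. Its gradient is monotone, which gives Condition~\ref{c:info}. Moreover,
\[
\cost(w|h)\ge C(\q(hw))-C(\q(h))\ge\nabla C(\q(h))\cdot\q(w)\ge\min_{\x\in\Pi}\x\cdot\q(w),
\]
which is Condition~\ref{c:arb}. \qed

\subsection{Proof of Theorem~\ref{thm:fee}}

Assume the four conditions, and write $\p(\q)$ for the price at position $\q$. Every history is now a reference. By Lemma~\ref{lem:pot}(ii), each $f_h$ is differentiable everywhere with gradient $\p$ and lies above its tangent planes. Hence the functions $f_h$ are convex and differ from each other by constants. Let $C$ be one of them. With $\q=\q(h)$,
\[
\cost(\r|h)\ge f_h(\q+\r)-f_h(\q)=C(\q+\r)-C(\q)\ge\p(\q)\cdot\r .
\]
This gives $0\le\fee(\r|h)\le\omega_L(\|\r\|)\|\r\|$ for $\|\q\|\le L$. Prices lie in $\Pi$ as before, and they are dense in $\Pi$ by Condition~\ref{c:expr}.

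Conversely, assume the stated form. Condition~\ref{c:price} holds because $\nabla C$ is uniformly continuous on bounded sets, by (F1). Conditions~\ref{c:info} and~\ref{c:arb} follow as in the previous proof, and Condition~\ref{c:expr} is immediate. Uniqueness holds because $\nabla C=\p$. Finally, path independence gives $\cost(\r|h)+\cost(-\r|h\r)=\cost(\0|h)=0$, which forces both fees to vanish. A market with zero fees is clearly path independent. \qed

\subsection{Proofs of Proposition~\ref{prop:markov} and Corollary~\ref{cor:round}}

For the proposition, write $\cost(\r|\q)$ and $\p(\q)$. Let $C(\y)$ be the infimum of the costs of the sequences that lead from $\0$ to $\y$, which is finite by Condition~\ref{c:arb}. Then $C(\q+\r)-C(\q)\le\cost(\r|\q)$, so the fee is nonnegative. Repeated use of~\eqref{eq:single} gives
\[
C(\q)-C(\q-\r)\le\sum_{k=1}^n\cost\big(\tfrac\r n\,\big|\,\q-\tfrac{k\r}n\big)\le n\,\cost\big(\tfrac\r n\,\big|\,\q\big)\longrightarrow\p(\q)\cdot\r .
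\]
So $\p(\q)$ is a subgradient at every $\q$, and $C$ is convex. The directional derivative of $C$ along $\r$ is at most $\lim_{t\downarrow0}\cost(t\r|\q)/t=\p(\q)\cdot\r$. Hence the subgradient is unique, and $C$ is differentiable. The claim about the range follows as in Theorem~\ref{thm:fee}.

For the corollary, the conclusion of Theorem~\ref{thm:main} clearly implies that round trips preserve prices. For the other direction, fix $h$ and $w$, and put $\r=-\q(w)$. Let $h_n$ be $hw$ followed by $n$ copies of $\r/n$. Then $\p(h_n)=\p(h)$ by assumption, and $\cost(\r/n|h_n)\ge\cost(\r/n|hw)$ by~\eqref{eq:single}. Multiplying by $n$ and using Condition~\ref{c:price} gives $\p(h)\cdot\r\ge\p(hw)\cdot\r$. This is Condition~\ref{c:info}, so Theorem~\ref{thm:main} applies. \qed

\subsection{Proofs of Theorem~\ref{thm:range} and Proposition~\ref{prop:range}}

\begin{lemma}\label{lem:psi}
Let $P$ be a nonempty closed convex set, and let $S$ be $\sigma$-compact with $\relint(P)\subseteq S\subseteq P$. There is a closed convex function $\Psi$ with domain $P$, bounded on bounded subsets of $P$, that has a subgradient exactly at the points of $S$.
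\end{lemma}

\begin{proof}
If $P$ is affine, take $\Psi=0$ on $P$. Otherwise, for $\x\in P$, let $d(\x)$ be the distance from $\x$ to the complement of $P$ in its affine hull. This function is continuous and concave on $P$, and it is positive exactly on $\relint(P)$. Write $S=\bigcup_{n\ge1}S_n$ with each $S_n$ nonempty and compact. On $P$, define
\[
\phi(\x)=\inf_{n\ge1}\big[\dist(\x,S_n)^2+n\,d(\x)\big],\qquad\Psi(\x)=\|\x\|^2-\phi(\x).
\]
Since $\|\x\|^2-\dist(\x,S_n)^2=\max_{\y\in S_n}(2\x\cdot\y-\|\y\|^2)$, the function $\Psi$ is a supremum of continuous convex functions on $P$. It is therefore closed and convex. It is bounded on bounded sets because $0\le\phi\le\dist(\cdot,S_1)^2+d$. Like every proper convex function, it has subgradients on the relative interior of its domain.

Now let $\x$ be a relative boundary point. Since $S$ is dense in $P$, we have $\phi(\x)=0$. Suppose first that $\x\in S_n$, and let $\nub$ be a unit outer normal at $\x$ within the affine hull. For $\y\in P$ we have $d(\y)\le-\nub\cdot(\y-\x)$, so
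\[
\Psi(\y)\ge\|\y\|^2-\|\y-\x\|^2+n\,\nub\cdot(\y-\x)=\Psi(\x)+(2\x+n\nub)\cdot(\y-\x).
\]
Thus $\Psi$ has a subgradient at $\x$.

Suppose instead that $\x\notin S$. Fix $\z\in\relint(P)$, and let $\y_t=\x+t(\z-\x)$, so that $d(\y_t)\ge t\,d(\z)$. For any $N$, the terms with $n\le N$ in $\phi(\y_t)$ stay bounded away from zero as $t\downarrow0$. The other terms are at least $Nt\,d(\z)$. Hence $\phi(\y_t)/t\to\infty$. The directional derivative of $\Psi$ at $\x$ toward $\z$ is $-\infty$, and there is no subgradient.
\end{proof}

We turn to the theorem. By Theorem~\ref{thm:fee}, the set $S$ of posted prices is the range of $\nabla C$ and has closure $\Pi$. By (F1), $S$ is a continuous image of $\reals^K$, so it is $\sigma$-compact. Also by (F1), the domain of $C^*$ is a convex set with closure $\Pi$, so $S$ contains $\relint(\Pi)$.

Conversely, given $S$, take $\Psi$ from Lemma~\ref{lem:psi} with $P=\Pi$. Let $\z$ be the center of the smallest ball containing $\Pi$, and put $R(\x)=\frac\beta2\|\x-\z\|^2+t\Psi(\x)$ for some $t>0$. Adding a quadratic does not change where subgradients exist. By (F2), $C=R^*$ has gradient range $S$ and depth at least $\beta$. Its loss is at most $\frac\beta2\rad(\Pi)^2+2t\sup_\Pi|\Psi|$, and we take $t$ small.

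For the last claim, a cost function of depth at least $\beta$ satisfies $C(\q)-C(\0)\le\nabla C(\0)\cdot\q+\|\q\|^2/(2\beta)$. On outcome $\o$, the purchase $\q=\beta(\rhob(\o)-\nabla C(\0))$ therefore causes a loss of at least $\frac\beta2\|\rhob(\o)-\nabla C(\0)\|^2$. The supremum over $\o$ is at least $\frac\beta2\rad(\Pi)^2$.

In the proposition, (i) implies (ii) trivially, and (ii) implies (iii) because subdifferentials are maximal monotone \cite[Theorem 12.17]{RW98}. Conjugation and inversion exchange domains with ranges. The domain and range of a maximal monotone operator are nearly convex \cite[Theorem 12.41]{RW98}, and they are $\sigma$-compact because they are projections of its closed graph. So (iii) implies (iv). Finally, given (iv), apply Lemma~\ref{lem:psi} with $P$ the closure of $S$, and then apply (F2) to $\|\x\|^2+\Psi(\x)$. This gives (i). \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

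Subtracting a fixed vector $\z$ from all payoffs and prices, and $\z\cdot\r$ from the cost of each bundle $\r$, changes nothing in the problem. So assume that the largest ball in $\Pi$ is centered at $\0$, and let $V$ be the span of $\Pi$.

Prices and payoffs lie in $V$. Hence Conditions~\ref{c:info} and~\ref{c:arb} are unchanged if $\q(h)$ is replaced by its orthogonal projection onto $V$, and the bound on costs does not involve $\q(h)$. We make this replacement, which does not increase norms. The proof of Lemma~\ref{lem:pot} still applies, with $f_h$ defined on $V$, because all the additional trades that it makes then lie in $V$. The cost functions that we construct have gradients in $V$, so they too depend only on the projection.

Let $h$ be the given history, and let $i$ and $j$ range over its prefixes. If prices are memoryless, take $h$ to be empty instead, and let $i$ and $j$ range over all histories with $\|\q_i\|\le L$. For parameters $\lambda\in[0,1)$ and $\delta>0$, put
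\[
F_i=(1-\lambda)f_h(\q_i)+\tfrac\delta2\|\q_i\|^2,\qquad\g_i=(1-\lambda)\p_i+\delta\q_i .
\]
This family is bounded, by Lemma~\ref{lem:pot}(ii). Write $m=(\|\p_i-\p_j\|-4\eps)_+$ and $n=\|\q_i-\q_j\|$. By Lemma~\ref{lem:pot}(iv),
\[
F_i-F_j-\g_j\cdot(\q_i-\q_j)\ge(1-\lambda)\tfrac\beta2m^2-\eps n+\tfrac\delta2n^2\ge(1-\lambda)\tfrac\beta2m^2-\frac{\eps^2}{2\delta}.
\]
We also have $\|\g_i-\g_j\|\le(1-\lambda)m+4\eps+2\delta L$, and so
$\|\g_i-\g_j\|^2\le2(1-\lambda)m^2+2(4\eps+2\delta L)^2$.
The inequality required by Lemma~\ref{lem:interp} thus holds with
\[
b=\frac\beta2,\qquad\eta^2=2(4\eps+2\delta L)^2+\frac{2\eps^2}{\beta\delta}.
\]

For (a), let $\alpha=\kappa^{1/3}a$. If $\alpha\ge D$, any standard cost function of depth at least $\beta/2$ will do. Otherwise take $\lambda=\alpha/D$ and $\delta=\lambda\tau/L$. Then $\g_i=(1-\lambda)\p_i+\lambda(\tau\q_i/L)$ is a convex combination of points of $\Pi$, and $\|\g_i-\p_i\|\le\lambda D=\alpha$. Moreover, $\eps^2/(\beta\delta)=\alpha^2$ and $2\delta L=2\alpha/\kappa\le\alpha$. Hence $\eta\le4\sqrt2\,\eps+2\alpha$. Lemma~\ref{lem:interp} with $P=\Pi$ gives error at most $\eta+\alpha\le6\eps+3\alpha$.

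For (b), take $\lambda=0$ and $\delta=a/L$, and let $P$ be the set of points of $V$ within distance $a$ of $\Pi$. Then $\|\g_i-\p_i\|\le a$ and $\eta\le4\sqrt2\,\eps+\sqrt{10}\,a$. The error is at most $6\eps+5a$.

For (c), identify $V$ with $\reals$. At each position visited, record the first price posted there. The recorded prices are nondecreasing in the position by Condition~\ref{c:info}. Every later price at the same position is within $2\eps$ of the recorded one, by Lemma~\ref{lem:pot}(i). Interpolate the recorded prices by a nondecreasing piecewise linear function that equals the endpoints of $\Pi$ outside a bounded interval. Its integral is a standard cost function with error at most $2\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Translate $\Pi$ so that it contains $\0$, and choose orthonormal coordinates in its span $V$. For $\x\in V$, write $\x'=\x-x_2\eb_2$. Functions on $V$ are extended to $\reals^K$ by orthogonal projection.

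\begin{lemma}\label{lem:hard}
Let $\dim\Pi\ge2$ and $0<\theta\le1$. Suppose that $2\eps\le\theta s$, that $\theta\beta s^3/\eps^2\le L$, and that $\Pi$ contains
$Z=\{\x\in V:\|\x'\|\le\theta s,\ |x_2|\le s\}$.
Then there is an $(\eps,\beta)$-market of the form~\eqref{eq:flat}, with bounded loss and a monotone Lipschitz price map of range $\Pi$, and a history of horizon $L$ whose prices all lie in $Z$, with the following property. For any differentiable convex $C$ with error at most $10^{-5}s$ on this history, the values of $\partial_1C$ at two visited positions differ by more than $10\theta s$.
\end{lemma}

\begin{proof}
Set
\[
A=1000,\quad m=\frac s\eps,\quad v=\beta s,\quad\ell=\frac{mv}A,\quad\gamma=\frac{vs}{12A},\quad L_0=\theta m^2v,\quad N=\Big\lfloor\frac{L_0}{4\ell}\Big\rfloor .
\]
Then $L_0\le L$. Since $\theta m\ge2$, we have $L_0\ge4v$ and $L_0/\ell=A\theta m\ge2A$, and so $N\ge A\theta m/8$.

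\emph{The prices.} Define $Q\q=\frac1{2\beta}(m^{-2}\q'+q_2\eb_2)$ and
$C_0(\q)=\max_{\x\in\Pi}\x\cdot\q-\frac12\x\cdot Q^{-1}\x$.
By (F2), $C_0$ has bounded loss and depth at least $2\beta$, and $\nabla C_0(\q)=Q\q$ whenever $Q\q\in\Pi$. Let
$Y=\{\q\in V:\|\q'\|\le L_0,\ |q_2|\le v\}$.
Then $QY=\frac12Z$, so $\nabla C_0(\q)=Q\q$ throughout $2Y$.

The function $\chi(\y)=(1-\|\y\|^2)_+^3$ is twice continuously differentiable. Its gradient has norm at most $2$, and its Hessian has operator norm at most $6$. Define
\[
G(\q)=\gamma\sum_{j=0}^N\chi\Big(\frac{\q'-2j\ell\eb_1}{\ell}+\frac{q_2}{v}\eb_2\Big),\qquad f=C_0+G,\qquad\p=\nabla C_0+(\partial_2G)\,\eb_2 .
\]
The supports of the summands lie in $Y$ and have disjoint interiors. Therefore
\[
\|\nabla f-\p\|\le\frac{2\gamma}\ell=\frac\eps6,\qquad|\partial_2G|\le\frac{2\gamma}v=\frac s{6A}.
\]
It follows that $\p$ and $\nabla f$ take values in $Z$ on $Y$. Outside $Y$, both equal $\nabla C_0$. So both always lie in $\Pi$.

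Every $\x\in\Pi\setminus\frac12Z$ equals $\p(Q^{-1}\x)$. For $\x\in\frac12Z$, consider the segment of $Y$ through $Q^{-1}\x$ in the direction $\eb_2$. On this segment $\p'=\x'$, while $p_2$ runs continuously from $-s/2$ to $s/2$. Thus the range of $\p$ is $\Pi$.

\emph{The conditions.} For $\r\in V$, the bound on the Hessian of $\chi$ gives
\[
|r_2\,\nabla(\partial_2G)\cdot\r|\le\frac{6\gamma|r_2|}{v}\sqrt{\frac{\|\r'\|^2}{\ell^2}+\frac{r_2^2}{v^2}}\le\frac{6\gamma A}{v^2}\Big(\frac{\|\r'\|^2}{m^2}+r_2^2\Big)=\r\cdot Q\r .
\]
So in the interior of $2Y$, the derivative of $t\mapsto\p(\q+t\r)\cdot\r$ lies between $0$ and $2\,\r\cdot Q\r\le\|\r\|^2/\beta$. Outside $Y$ it lies in $[0,\|\r\|^2/\beta]$ almost everywhere, since $\p=\nabla C_0$ there. Hence $\p$ is monotone, which gives Condition~\ref{c:info} and~\eqref{eq:single}. Integrating along the segment from $\q$ to $\q+\r$ also gives
\[
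f(\q+\r)-f(\q)\le\p(\q)\cdot\r+\eps\|\r\|+\frac{\|\r\|^2}{2\beta}.
\]
Under~\eqref{eq:flat}, any sequence of trades therefore costs at least the resulting change in $f$. This yields Condition~\ref{c:arb} because $\nabla f\in\Pi$, and bounded loss because $f\ge C_0$.

\emph{The history.} For $k=0,\dots,2N$, let $I_k$ be the segment from $k\ell\eb_1$ to $k\ell\eb_1+v\eb_2$. These segments lie in $Y$, and their points have norm at most $L_0/2+v\le L$. The history visits a finite grid on each segment. The grid includes the endpoints, and is so fine that $p_2$ changes by at most $10^{-5}s$ between neighboring points.

Suppose that $C$ has error at most $10^{-5}s$. Both $\partial_2C$ and $p_2$ are nondecreasing along $I_k$, so they differ by at most $E=2\cdot10^{-5}s$ on all of $I_k$. Let $c_k$ and $d_k$ be the values of $C$ at the lower and upper ends of $I_k$. At the upper end $G=0$. At the lower end $G=\gamma$ if $k$ is even, and $G=0$ if $k$ is odd. Integrating $p_2=\partial_2f$ along $I_k$ gives
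\[
\Big|\,c_k-d_k+\frac{v^2}{4\beta}-\gamma\,\mathbf{1}[k\text{ even}]\,\Big|\le Ev .
\]
The sequence $d_k$ is convex. So for odd $k$,
\[
c_{k+1}-2c_k+c_{k-1}\ge2\gamma-4Ev>8\cdot10^{-5}\,vs .
\]
For even $k$ the same second difference is nonnegative, since $c_k$ is convex. Summing over $k=1,\dots,2N-1$ and using convexity at the two ends, we obtain
\[
\partial_1C(2N\ell\eb_1)-\partial_1C(\0)\ge\frac{(c_{2N}-c_{2N-1})-(c_1-c_0)}{\ell}>8\cdot10^{-5}\,\frac{Nv}{\ell}\,s\ge10\theta s,
\]
where the last step uses $Nv/\ell\ge A^2\theta/8$.
\end{proof}

We now prove the theorem. Center the largest ball in $\Pi$ at $\0$, and let $\eps'=\min\{\eps/2,\tau\}$. Charge $\eps'\|\r\|$ for every bundle. Post the price $\pm\eps'\eb_1$, where the sign is that of $q_1(h)$ if this is nonzero and is $(-1)^{|h|}$ otherwise. This is an $(\eps,\beta)$-market. The history consisting of one zero trade shows two prices at distance $2\eps'$ at the same position. Hence $\E\ge\eps'$.

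If $\dim\Pi\ge2$, take $\theta=1$ and $s=\min\{a,\tau/2\}$, so that $Z\subseteq\Pi$. If $s\ge2\eps$, then Lemma~\ref{lem:hard} applies. A function with error at most $10^{-5}s$ would have $|\partial_1C|\le2s$ at every visited position, contradicting the lemma. If $s<2\eps$, then $\eps'\ge s/4$. In both cases $\E\ge10^{-5}s$. Since $\min\{\tau,\eps+a\}\le2\eps'+2s$, the second bound follows. Neither argument restricts the range of $\nabla C$.

Finally, the triangle has diameter between $1$ and $2$ and inradius $\theta/(\theta+\sqrt{1+\theta^2})$, so $1/\theta\le\kappa\le6/\theta$. Let $s=\theta^{-1/3}a$. Since $3s\le1$, the triangle contains the translate of $Z$ centered at $(0,2s)$, and Lemma~\ref{lem:hard} applies after translation. In the original coordinates, a standard cost function with error at most $10^{-5}s$ has $\partial_2C\le4s$ at every visited position. Its gradient lies in the triangle, so $|\partial_1C|\le4\theta s$ at those positions. This contradicts the lemma. Hence $\E\ge10^{-5}s\ge10^{-6}\kappa^{1/3}a$. \qed

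\end{document}
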